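\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\one}{\mathbf{1}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lval}{\operatorname{\underline{val}}}
\newcommand{\uval}{\operatorname{\overline{val}}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}

\begin{document}

\title[Outcome monitoring and determinacy]{Outcome monitoring and the determinacy of infinite games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An infinite zero-sum game with perfect recall and a Borel winning set need not be determined, even if both players eventually learn who won. This answers a question of Shmaya. I find the condition that is needed instead. A game is determined, and remains so when any side game is added to it, if and only if its winner can be announced by a running commentary whose distribution is almost the same whichever player delivers it. It follows that learning the winner suffices when the winning set is both $F_\sigma$ and $G_\delta$, which is sharp, and that games decided by long-run average payoffs are determined when the payoffs are observed with private noise.
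\end{abstract}
\maketitle

\section{Setup}\label{sec-setup}
The games in this paper have two players and stages $t=1,2,\dots$. At stage $t$ the players simultaneously choose actions from finite sets, giving a pair $a_t\in A_t$. Chance then draws an element $c_t$ of a finite set from a distribution $p_t(h_{t-1},a_t)$, where $h_t=(a_1,c_1,\dots,a_t,c_t)$ denotes the \emph{history} of length $t$. Finally, each player receives a private signal, which is a given function of $h_t$. The \emph{view} $v^i(h_t)$ of player $i$ is the list of his own actions and signals, so the players have perfect recall. Let $H_t$ be the set of histories of length $t$. A \emph{play} $u=(a_1,c_1,a_2,c_2,\dots)$ gives each player an infinite view. It is \emph{feasible} if each move of Chance along it has positive probability. Player 1 wins if $u$ belongs to the \emph{winning set} $W$, a Borel set in the product topology, and otherwise player 2 wins.

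A \emph{strategy} assigns a mixed action to each finite view of the player. By Kuhn's Theorem~\cite[Theorem D.1]{sorin}, allowing him to use and remember private lotteries makes no difference. Strategies $x$ of player 1 and $y$ of player 2 induce a distribution $\mu_{x,y}$ on plays. The game $\Gamma=\Gamma(W)$ is \emph{determined} if the numbers
\[\lval\Gamma=\sup_x\inf_y\mu_{x,y}(W)\quad\text{and}\quad\uval\Gamma=\inf_y\sup_x\mu_{x,y}(W)\]
coincide, and then $\val\Gamma$ denotes either of them. Games with alternating moves and no chance moves, as in~\cite{shmaya}, are obtained by giving a single action to Chance and to the idle player.

\begin{definition}
A set $D$ of plays is \emph{monitored} if a feasible play in $D$ and a feasible play outside $D$ never give the same infinite view to either player. The game has \emph{eventual perfect monitoring} if every set is monitored, and \emph{eventual outcome monitoring} if $W$ is monitored.
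\end{definition}

Determinacy for all Borel winning sets is known in the following classes of games.

\noindent\textbf{Games with observed actions.} Martin proved determinacy when every action is observed at once, first for alternating moves~\cite{martin-75} and then for simultaneous moves~\cite{martin-98}. Maitra and Sudderth~\cite{maitra-sudderth} added observed chance moves. Gimbert, Renault, Sorin, Venel and Zielonka~\cite{gimbert} allowed a hidden state, provided that the players see the actions and receive identical signals.

\noindent\textbf{Games with eventually observed actions.} Shmaya~\cite{shmaya} proved that games with alternating moves and eventual perfect monitoring are determined. Arieli and Levy~\cite{arieli-levy} extended his theorem to random signals from which the players learn the actions.

In all these results each player ends up knowing everything his opponent did. It is natural to suspect that only the identity of the winner matters, and Shmaya~\cite[Section 6]{shmaya} asked whether eventual outcome monitoring is enough for determinacy. It is not.

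\begin{theorem}\label{thm-bell}
There is a game $\Gamma$ with alternating moves, two actions, no chance moves, an $F_\sigma$ winning set and eventual outcome monitoring such that $\lval\Gamma=0$ and $\uval\Gamma=1$.
\end{theorem}

My main goal is to say exactly what the players must know about the winner. A single game may be determined by accident, for instance because one player can force a win at the first stage. So I ask when determinacy survives the addition of an arbitrary side game.

\begin{definition}\label{def-extension}
An \emph{extension} of $\Gamma$ is a game obtained by inserting finitely many \emph{side stages} before each stage of $\Gamma$. At a side stage the players choose actions from finite sets, Chance moves according to a distribution that may depend on everything that has happened, and the players receive private signals and a public signal. At the stages of $\Gamma$ the actions, chance moves and signals are as in $\Gamma$. The winner of the extension is a Borel function of the pair $(\one_W(u),r)$, where $u$ is the play of $\Gamma$ and $r$ is the sequence of public signals of the side stages.
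\end{definition}

Thus $\Gamma$ is an extension of itself, and if $\Gamma$ has eventual outcome monitoring then so does every extension. An extension adds no doubt about who won, although its side actions may stay hidden forever.

Now let $S_1,S_2,\dots$ be finite sets of \emph{announcements}. A \emph{commentary} $m$ of player $i$ draws, after each stage $t$, an announcement $s_t$ from a distribution $m_t(v^i(h_t),s_{<t})\in\Delta(S_t)$, where $s_{<t}=(s_1,\dots,s_{t-1})$. A \emph{controller} $\kappa$ sees everything and moves for both players: it draws $a_t$ from a distribution $\kappa_t(h_{t-1},s_{<t})\in\Delta(A_t)$. Together with Chance, they induce a distribution $\bbp_{\kappa,m}$ of the play $u$ and the sequence $s=(s_1,s_2,\dots)$. The distance between two distributions is always $\|\bbp-\bbq\|=\sup_E|\bbp(E)-\bbq(E)|$.

\begin{definition}\label{def-announceable}
A Borel set $W$ is \emph{announceable} if for every $\ep>0$ there are finite sets $S_t$, commentaries $m^1$ of player 1 and $m^2$ of player 2, and a Borel set $B\subseteq\prod_tS_t$, such that for every controller $\kappa$
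\begin{gather}
\bbp_{\kappa,m^1}\bigl(\one_B(s)\neq\one_W(u)\bigr)\leq\ep,\label{accurate}\\
\|\bbp_{\kappa,m^1}-\bbp_{\kappa,m^2}\|\leq\ep.\label{discreet}
\end{gather}
\end{definition}

By~\eqref{accurate}, a listener who hears the whole commentary can tell who won. By~\eqref{discreet}, the commentary gives away nothing else of value, since either player could have produced it alone. Neither condition refers to what the players can guarantee.

\begin{theorem}\label{thm-main}
Every extension of $\Gamma(W)$ is determined if and only if $W$ is announceable. In particular, a game with an announceable winning set is determined.
\end{theorem}

The criterion gives new classes of determined games.

\begin{theorem}\label{thm-classes}
The set $W$ is announceable, and hence $\Gamma(W)$ is determined, in each of the following cases.
\begin{enumerate}
\item $W$ belongs to the $\sigma$-algebra generated by the monitored sets that are both $F_\sigma$ and $G_\delta$.
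\item There are stage payoffs $g_t:H_t\to[-1,1]^\ell$ for which each player $i$ has unbiased estimates: uniformly bounded functions $g^i_t$ of $v^i(h_t)$ such that $g^i_t-g_t$ has mean zero under $p_t(h_{t-1},a_t)$ for all $h_{t-1}$ and $a_t$. The set $W$ consists of the plays for which the set of limit points of $(g_1+\dots+g_t)/t$ lies in a given Borel family of compact sets.
\end{enumerate}
\end{theorem}

Case (1) contains Shmaya's theorem, because under eventual perfect monitoring all cylinder sets are monitored. With Theorem~\ref{thm-bell}, it also locates the exact level of the Borel hierarchy at which outcome monitoring stops being sufficient. Case (2) applies, for example, to a finite stochastic game in which each player sees only his own actions and a private noisy reading of the payoff, and player 1 wins if the lower limit of the average payoff is nonnegative. The players in such a game may never learn a state or an action of the opponent.

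The sufficiency in Theorem~\ref{thm-main} builds on Shmaya's device of delegating randomizations to Chance. The necessity is the harder part. Comparing information by asking what a player can simulate goes back to Blackwell~\cite{blackwell} and Le Cam~\cite{lecam}. Gensbittel, P\k{e}ski and Renault~\cite{gpr} used such comparisons to show that, in one-shot zero-sum games, approximate knowledge is as good as approximate common knowledge. Condition~\eqref{discreet} is a relative of differential privacy under continual observation~\cite{dwork}, and the example behind Theorem~\ref{thm-bell} was suggested by the threshold monitor problem of Cohen, Lyu, Nelson, Sarl\'os and Stemmer~\cite{cohen}.

Section~\ref{sec-bell} presents that example. Section~\ref{sec-public} treats games that are decided by public signals, in preparation for the proof of Theorem~\ref{thm-main} in Section~\ref{sec-proof}. Theorem~\ref{thm-classes} is proved in Section~\ref{sec-classes}. Section~\ref{sec-role} examines the hypotheses and Section~\ref{sec-open} raises two questions. The appendix states the form of Martin's Theorem that I use.

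\section{Bell games}\label{sec-bell}
\begin{example}\label{exm-bell}
Let $d\geq2$. Player 1 secretly chooses a residue $b$ modulo $d$. Then, in each round $n=1,2,\dots$, player 2 decides whether to ring a bell, and after that player 1 decides whether to stop. Player 1 hears the $k$-th ring if and only if $k\equiv b\pmod d$, and he observes nothing else. Player 2 observes only whether player 1 has stopped. When player 1 stops, player 2 guesses $b$, all the moves so far are revealed, and later moves are irrelevant. Player 1 wins in two cases:
\begin{itemize}
\item he never stops, and the bell rings finitely many times;
\item he stops after hearing at least one ring, and the guess is wrong.
\end{itemize}
\end{example}

The game has eventual outcome monitoring. If player 1 stops then everything is revealed. If he does not, then the bell rings infinitely often exactly when he hears it infinitely often. The winning set is the union of an open set and countably many closed sets, so it is $F_\sigma$.

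\begin{proposition}\label{pro-bell}
The game of Example~\ref{exm-bell} has lower value $0$ and upper value $1-1/d$.
\end{proposition}
\begin{proof}
Fix a strategy of player 1 and $\ep>0$. For a finite set $J$ of rounds, let $q(b,J,n)$ be the probability that player 1, having chosen $b$, stops in round $n$ when the rounds in which he would hear the bell are those in $J$. Since $\sum_nq(b,J,n)\leq1$, we can choose $n_1<n_2<\cdots$ inductively so that for every $b$
\[\sum_{n\geq n_k}q(b,J_{b,k},n)\leq\ep2^{-k},\qquad\text{where }J_{b,k}=\{n_j: j<k,\ j\equiv b\}.\]
Let player 2 ring in rounds $n_1,n_2,\dots$, and guess $k$ modulo $d$ if player 1 stops in a round $n$ with $n_k\leq n<n_{k+1}$. Player 1 loses if he never stops or if he stops before $n_1$. So to win he must stop in an interval $[n_k,n_{k+1})$ with $k\not\equiv b$. During such an interval the rounds in which he has heard the bell are exactly those in $J_{b,k}$, so he stops there with probability at most $\ep2^{-k}$. Thus he wins with probability at most $\ep$, and the lower value is $0$.

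Now fix a strategy of player 2 and $\ep>0$. Let $N_n$ be the number of rings in the first $n$ rounds if player 1 does not stop, and let $N=\lim_nN_n$. Choose $k\geq1$, and then $T$, such that
\[\bbp\bigl(d(k-1)<N<\infty\bigr)<\ep\quad\text{and}\quad\bbp\bigl(N=\infty,\ N_T<dk\bigr)<\ep.\]
Let player 1 choose $b$ uniformly, stop in round $T$ if he has heard at least $k$ rings by then, and otherwise never stop. If $N\leq d(k-1)$ he never stops, and he wins. If $N_T\geq dk$ he stops in round $T$ whatever $b$ is. The rings, together with the guess that player 2 would make in round $T$, are independent of $b$. So on this event player 1 wins with conditional probability $1-1/d$. Altogether he wins with probability at least $1-1/d-2\ep$. Finally, player 2 holds him to $1-1/d$ by always ringing and guessing uniformly.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm-bell}}
Let player 1 begin by declaring $d\geq2$ publicly in unary notation; he loses if he never completes the declaration. Then Example~\ref{exm-bell} is played. The residue $b$ and the guess are each encoded as the sum of $d$ hidden binary moves, during which the opponent's moves are ignored. This game has alternating binary moves, an $F_\sigma$ winning set and eventual outcome monitoring. By Proposition~\ref{pro-bell} its lower value is $0$ and its upper value is $\sup_d(1-1/d)=1$.\qed

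\section{Games with a public winning set}\label{sec-public}
I begin with two standard facts.

\begin{lemma}\label{lem-coupling}
Let $\bbq$ and $\bbq'$ be the distributions of two sequences of finite-valued random variables, each generated one variable at a time. Let $d_n$ be the distance between the two distributions from which the $n$-th variable is drawn, as a function of the preceding variables. Then $\|\bbq-\bbq'\|\leq\bbe_{\bbq}\sum_nd_n$.
\end{lemma}
\begin{proof}
As long as the sequences agree, couple the next draws maximally. The first disagreement then occurs at step $n$ with probability at most $\bbe_\bbq d_n$.
\end{proof}

\begin{lemma}\label{lem-compact}
A game with a compact winning set is determined.
\end{lemma}
\begin{proof}
Write the winning set as a decreasing intersection of sets $K_n$, where $K_n$ depends only on $h_n$. The finite game $\Gamma(K_n)$ has a value $z_n$ and an optimal strategy $x_n$ of player 1. The values decrease to a limit $z$, and $\uval\Gamma\leq z$. Let $x$ be a pointwise limit of a subsequence of $(x_n)$. For $k\geq n$ and every $y$ we have $\mu_{x_k,y}(K_n)\geq z$. Hence $\mu_{x,y}(K_n)\geq z$ for every $n$, and $\lval\Gamma\geq z$.
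\end{proof}

A \emph{public signal} of stage $t$ is a function $r_t$ of $h_t$ that can be read from the view of either player. The proof of the next proposition is the delegation argument of~\cite[Section 4]{shmaya}, with public signals in place of monitored actions.

\begin{proposition}\label{pro-public}
Let $r=(r_1,r_2,\dots)$ be a sequence of public signals. For every Borel set $B$, the game $\Gamma_B$ in which player 1 wins when $r\in B$ is determined.
\end{proposition}
\begin{proof}
Fix $\ep>0$. A strategy is a sequence of \emph{plans}, where the plan for stage $t$ assigns a mixed action to each view of length $t-1$. For each player and each $t$, fix a finite set of plans such that every plan is within $\ep2^{-t}$ of one of them at all views.

Define a game $\Gamma^*_B$ with perfect information. At stage $t$ player 1 declares a plan $x_t$ from his finite set, and player 2 declares a plan $y_t$ from his. Chance then draws $r_t$ from its conditional distribution given $r_{<t}$ when $\Gamma$ is played according to the plans $x_1,y_1,\dots,x_t,y_t$. (If the condition has probability zero the draw is arbitrary.) Player 1 wins if $r\in B$. By Proposition~\ref{pro-martin} this game has a value.

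I claim that for every Borel set $C$
\begin{equation}\label{sandwich}
\lval\Gamma_C-\ep\leq\val\Gamma^*_C\leq\uval\Gamma_C+\ep.
\end{equation}
Let $y$ be a strategy of player 2 in $\Gamma$, and let $y'$ be obtained by approximating its plans. By Lemma~\ref{lem-coupling}, $\|\mu_{x,y}-\mu_{x,y'}\|\leq\ep$ for every $x$. In $\Gamma^*_C$ let player 2 declare the plans of $y'$, and let player 1 use any pure strategy. His plan $x_t$ is then a function of $r_{<t}$, which he observes in $\Gamma$. So he has a strategy $x$ in $\Gamma$ that follows this plan at every stage. In both games, the probability of a sequence $r_{\leq t}$ equals its probability in $\Gamma$ under the fixed plans that are used along it. Hence $r$ has the same distribution in $\Gamma^*_C$ as under $\mu_{x,y'}$. This proves the right inequality, and the left one is proved in the same way.

Proposition~\ref{pro-martin} gives a compact set of plays of $\Gamma^*_B$, all won by player 1, whose value exceeds $\val\Gamma^*_B-\ep$. Its projection on the public signals is a compact set $C\subseteq B$ with $\val\Gamma^*_C\geq\val\Gamma^*_B-\ep$. By Lemma~\ref{lem-compact} and~\eqref{sandwich},
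\[\lval\Gamma_B\geq\lval\Gamma_C=\uval\Gamma_C\geq\val\Gamma^*_B-2\ep.\]
Exchanging the players and passing to the complement of $B$ gives $\uval\Gamma_B\leq\val\Gamma^*_B+2\ep$. Since $\ep$ is arbitrary, $\Gamma_B$ is determined.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}
\subsection*{Overview of the proof}
Suppose that $W$ is announceable. Broadcasting the commentary turns any extension into a game that is decided, up to a small error, by public signals. Each player can imitate the broadcast in private, so the broadcast has almost no effect on what he can guarantee.

For the converse, I first show that if all extensions are determined then each player learns the winner almost surely. I then show that this is enough to produce good commentaries against any \emph{one} controller. What remains is to exchange two quantifiers, so that the same commentaries serve against all controllers. For this I construct an extension, the \emph{test game}, in which player 1 is the commentator. Player 2 acts as the controller, and he can bet that the commentary tells him something he does not know. The commentaries for a single controller bound the upper value of the test game from below. Determinacy transfers this bound to the lower value, and a nearly optimal strategy of player 1 is the required $m^1$. The commentary $m^2$ is then obtained from the finite minimax theorem.

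\subsection*{Preliminaries}
Controllers account for any additional randomness that surrounds the game.

\begin{lemma}\label{lem-controller}
Consider a process that generates $a_1,c_1,s_1,a_2,c_2,s_2,\dots$ in this order, with finitely many further finite-valued variables inserted at each stage. Suppose that $c_t$ is drawn from $p_t(h_{t-1},a_t)$ and that $s_t$ is drawn by a commentary $m$. Suppose also that the action pairs and the further variables are drawn by fixed rules, which may depend on all earlier variables. Let $\bbq_m$ be the distribution of the whole process. Then there is a controller $\kappa$ such that, for all commentaries $m,m'$ of either player, the $\bbq_m$-distribution of $(u,s)$ is $\bbp_{\kappa,m}$ and
\[\|\bbq_m-\bbq_{m'}\|=\|\bbp_{\kappa,m}-\bbp_{\kappa,m'}\|.\]
\end{lemma}
\begin{proof}
Let $m^0$ be the commentary that draws every announcement uniformly. Let $\kappa_t$ be the conditional distribution of $a_t$ given $(h_{t-1},s_{<t})$ under $\bbq_{m^0}$. Then $(u,s)$ has distribution $\bbp_{\kappa,m^0}$ under $\bbq_{m^0}$. If $m$ is a commentary of player $i$ then, on the variables up to $s_t$, the density of $\bbq_m$ with respect to $\bbq_{m^0}$ is
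\[\prod_{k\leq t}|S_k|\,m_k\bigl(v^i(h_k),s_{<k}\bigr)[s_k].\]
This is a function of $(h_t,s_{\leq t})$, and it is also the density of $\bbp_{\kappa,m}$ with respect to $\bbp_{\kappa,m^0}$. Both assertions follow at every finite horizon. The distance between two distributions of infinite sequences is the supremum of the distances at finite horizons.
\end{proof}

\subsection*{Announceable sets give determined games}
Let $W$ be announceable, and let $\Gamma'$ be an extension in which player 1 wins on the event $W'=\{(\one_W(u),r)\in B'\}$. Fix $\ep>0$ and take $m^1,m^2,B$ from Definition~\ref{def-announceable}. For $i=1,2$, modify $\Gamma'$ by letting Chance draw $s_t$ according to $m^i$ after stage $t$ of $\Gamma$ and make it public. Call this game $\Gamma_i$, and give it the winning set
\[W''=\{(\one_B(s),r)\in B'\}.\]
By Proposition~\ref{pro-public} it has a value $z_i$.

The games $\Gamma_1$ and $\Gamma_2$ have the same strategies. Let $\bbq^i_{x,y}$ be the distribution induced by $x,y$ in $\Gamma_i$. By Lemma~\ref{lem-controller}, \eqref{accurate} and~\eqref{discreet},
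\[\|\bbq^1_{x,y}-\bbq^2_{x,y}\|\leq\ep\quad\text{and}\quad\bbq^i_{x,y}(W'\triangle W'')\leq2\ep\quad(i=1,2).\]
The first inequality gives $|z_1-z_2|\leq\ep$.

In $\Gamma'$ player 1 can draw $s$ privately according to $m^1$, since this requires only his own view, and follow any strategy $x$ of $\Gamma_1$. A strategy $y$ of player 2 in $\Gamma'$ is a strategy in $\Gamma_1$ that disregards $s$, and the resulting distribution is $\bbq^1_{x,y}$. Therefore $\lval\Gamma'\geq z_1-2\ep$. In the same way, using $m^2$, we get $\uval\Gamma'\leq z_2+2\ep$. The two values differ by at most $5\ep$, so $\Gamma'$ is determined.

\subsection*{The players learn the winner}
For the rest of this section, assume that every extension of $\Gamma$ is determined.

The extensions below use two conventions. First, to \emph{end} the game is to name the winner irrevocably in a public signal. Second, Chance can \emph{dictate} a pair $a_t$ by privately telling each player his component just before stage $t$. If a player then chooses another action, the game ends with his loss (with the loss of player 2 if both do so). Obedience weakly dominates disobedience, so I consider only obedient strategies. A dictated action is part of the player's view and gives him no further information.

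A controller that disregards announcements induces a distribution $\bbp_\kappa$ on plays. The next lemma uses a waiting game of the kind studied in~\cite[Section 2]{shmaya} and~\cite[Section 2]{gimbert}.

\begin{lemma}\label{lem-learn}
For every such controller $\kappa$ and each player, $W$ coincides $\bbp_\kappa$-almost surely with an event that depends only on that player's infinite view.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat player 1. If the assertion fails, there is $\gamma>0$ such that $\bbp_\kappa(E\triangle W)\geq\gamma$ for every event $E$ that depends only on his view. The same bound holds if $E$ also depends on independent lotteries. Choose $T$ and a set $D$ that depends only on $h_T$ with $\bbp_\kappa(D\triangle W)\leq\gamma/4$.

Consider the following extension. Chance dictates all actions according to $\kappa$. After stage $T$, player 2 is told whether $D$ occurred. After each stage $t\geq T$ the players may fire, each at most once. If $D$ did not occur, a shot of player 1 ends the game with his victory. If $D$ occurred, his shot goes unnoticed. A shot of player 2 ends the game, and player 2 wins if and only if player 1 fired strictly earlier. If the game never ends, the winner is the winner of $\Gamma$.

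The strategies determine firing times $\tau$ of player 1 and $\theta$ of player 2, possibly infinite. Each depends only on the play of $\Gamma$ and the lotteries of that player, and $\tau$ depends on the play only through the view of player 1. Let $\ep>0$.

Given $\theta$, choose $n\geq T$ with $\bbp(n\leq\theta<\infty)<\ep$ and let $\tau=n$. Player 1 can lose only if $n<\theta<\infty$ or $u\in D\setminus W$. So the upper value is at least $1-\gamma/4$.

Given $\tau$, choose $n\geq T$ with $\bbp(n\leq\tau<\infty)<\ep$, and let $\theta=n$ on $D$ and $\theta=\infty$ off $D$. Outside $D\triangle W$ and $\{n\leq\tau<\infty\}$, player 1 wins only if $\tau=\infty$ and $u\in W$, or $\tau<\infty$ and $u\notin W$. Taking $E=\{\tau=\infty\}$, we see that this has probability at most $1-\gamma$. So the lower value is at most $1-3\gamma/4$, and the extension is not determined, a contradiction.
\end{proof}

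\subsection*{Commentaries against a single controller}
I now fix the announcements once and for all. Let $F_t$ be a finite subset of $\Delta(H_t)$ that comes within $2^{-t}$ of every point, and let $S_t=\{0,1\}\times F_t$. An announcement consists of a \emph{bit} and a \emph{forecast} $\rho_t\in F_t$.

Suppose that for every $k$ the marginals of $\rho_t$ on $H_k$ converge as $t\to\infty$. The limits are then the marginals of a unique distribution $\nu_s$ on plays. Let $B$ be the set of sequences $s$ for which $\nu_s$ is defined and $\nu_s(W)>1/2$. The domain of $s\mapsto\nu_s$ is Borel, and $s\mapsto\nu_s(W)$ is Borel by the monotone class theorem. So $B$ is Borel.

The difficulty in the next lemma is that the controller reacts to the announcements, so that the distribution of the play depends on the commentary under construction. I handle it by an energy increment argument, as in proofs of Szemer\'edi's regularity lemma.

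\begin{lemma}\label{lem-response}
For every controller $\kappa$ and every $\zeta>0$ there are commentaries $m^1,m^2$ of players 1 and 2 such that $\one_B(s)=\one_W(u)$ almost surely under $\bbp_{\kappa,m^1}$, and $\|\bbp_{\kappa,m^1}-\bbp_{\kappa,m^2}\|\leq\zeta$.
\end{lemma}
\begin{proof}
The commentaries are deterministic and are defined by induction on $t$. Write $\bbp=\bbp_{\kappa,m^1}$. Once $m^1$ is defined before stage $t$, the $\bbp$-distribution of $(h_t,s_{<t})$ is fixed. At stage $t$ both commentaries give the same forecast, a function of $s_{<t}$ that is within $2^{-t}$ of the conditional distribution of $h_t$ given $s_{<t}$.

To define the bits, write $e(D\mid X)=\bbe\bigl(\one_D-\bbp(D\mid X)\bigr)^2$ for an event $D$ and a random variable $X$. Let $(D_j,\lambda_j)_{j\geq1}$ enumerate all pairs in which $D_j$ depends on finitely many stages and $\lambda_j\in\{1,\frac12,\frac13,\dots\}$. Say that $j$ is \emph{ready} at stage $t$ if $D_j$ depends only on $h_t$, and there are $\{0,1\}$-valued functions $\alpha$ of $(v^1(h_t),s_{<t})$ and $\beta$ of $(v^2(h_t),s_{<t})$ such that
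\begin{equation}\label{ready}
\bbp(\alpha\neq\beta)\leq\zeta\lambda_j2^{-j}\quad\text{and}\quad e(D_j\mid s_{<t},\alpha)\leq e(D_j\mid s_{<t})-\lambda_j.
\end{equation}
If some index is ready, \emph{serve} the least one: the bit of $m^1$ is $\alpha$ and the bit of $m^2$ is $\beta$. Otherwise both bits are $0$.

The numbers $e(D_j\mid s_{<t})$ lie in $[0,1]$, do not increase with $t$, and drop by at least $\lambda_j$ whenever $j$ is served. So $j$ is served at most $1/\lambda_j$ times. By~\eqref{ready} and Lemma~\ref{lem-coupling}, $\|\bbp_{\kappa,m^1}-\bbp_{\kappa,m^2}\|\leq\sum_j\zeta2^{-j}=\zeta$.

I claim that $e(W\mid s)=0$. Suppose that $e(W\mid s)=\gamma^2$ with $\gamma>0$. Choose a set $D$ that depends on finitely many stages with $\|\one_D-\one_W\|_2\leq\gamma/10$ in $L^2(\bbp)$. The square root of $e(D\mid X)$ is the distance from $\one_D$ to the space of functions of $X$. Hence for every $t$
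\[e(D\mid s_{<t})\geq e(D\mid s)\geq(9\gamma/10)^2.\]
The $\bbp$-distribution of the play is $\bbp_{\kappa'}$, where $\kappa'_t$ is the conditional distribution of $a_t$ given $h_{t-1}$. By Lemma~\ref{lem-learn} and martingale convergence, there are $\{0,1\}$-valued functions $\alpha_t$ of $v^1(h_t)$ and $\beta_t$ of $v^2(h_t)$ that both converge to $\one_W$ in $L^2(\bbp)$. Thus $\bbp(\alpha_t\neq\beta_t)\to0$, and for large $t$
\[e(D\mid s_{<t},\alpha_t)\leq\|\one_D-\alpha_t\|_2^2\leq(\gamma/5)^2.\]
Take $j$ with $D_j=D$ and $\lambda_j\leq\gamma^2/2$. Then $j$ is ready at every sufficiently late stage, so at every such stage one of $1,\dots,j$ is served. This is impossible, and the claim follows.

By martingale convergence, the marginal of $\rho_t$ on $H_k$ converges almost surely to the conditional distribution of $h_k$ given $s$. So $\nu_s$ is almost surely defined and is the conditional distribution of the play given $s$. By the claim, $\nu_s(W)=\one_W(u)$ almost surely.
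\end{proof}

\subsection*{The test game}
Fix $\delta\leq1/4$ of the form $2^{-N}$. Put $\eta_t=\delta2^{-t-1}$ for $t\geq0$, so that $\sum_{t\geq0}\eta_t=\delta$. Let $\Delta_t$ be a finite subset of $\Delta(A_t)$ that comes within $\delta2^{-t}$ of every point. Call a controller \emph{discrete} if $\kappa_t$ takes values in $\Delta_t$ for every $t$. By Lemma~\ref{lem-coupling}, for every controller $\kappa$ there is a discrete controller $\kappa'$ such that
\begin{equation}\label{discrete}
\|\bbp_{\kappa,m}-\bbp_{\kappa',m}\|\leq\delta\quad\text{for every commentary }m.
\end{equation}

The test game is the extension in which the following steps are taken for $t=1,2,\dots$.
\begin{enumerate}
\item Player 2 secretly chooses a \emph{table} $k_t:H_{t-1}\to\Delta_t$ and a \emph{stake} $f_t:H_t\to\{0,\eta_t,2\eta_t,\dots,1\}$.
\item Chance draws $a_t$ from $k_t(h_{t-1})$ and dictates it. Stage $t$ of $\Gamma$ is played.
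\item Player 2 may \emph{call}. A call ends the game with a lottery that player 2 wins with probability $\delta f_t(h_t)$, and that player 1 wins otherwise.
\item Player 1 chooses $s_t\in S_t$, and it is made public.
\end{enumerate}
If the game never ends, player 1 wins if and only if $\one_B(s)=\one_W(u)$.

The stakes are subject to a budget. The tables define weights on histories by $w_0=1$ and
\[w_t(h,a,c)=w_{t-1}(h)\,k_t(h)[a]\,p_t(h,a)[c].\]
For a finite view $v$ of player 2, write $h\in v$ if the view $v^2(h)$ begins with $v$. Put $f_0=1/2$. The stake $f_t$ must satisfy, for every view $v$ of player 2 of length $t-1$,
\begin{equation}\label{budget}
\sum_{h\in H_t,\ h\in v}w_t(h)f_t(h)\ \leq\sum_{h\in H_{t-1},\ h\in v}w_{t-1}(h)\bigl(f_{t-1}(h)+\eta_{t-1}\bigr).
\end{equation}
Otherwise the game ends with the loss of player 2. This constraint involves only his own choices, and he can always meet it by keeping the previous stake. So I consider only strategies that meet it. Informally, player 2 trades bets on the hidden history at prices that would be fair if the announcements told him nothing.

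Until the game ends, player 1 observes only his view in $\Gamma$ and his own announcements. Thus his strategies are exactly his commentaries.

\begin{lemma}\label{lem-upper}
There is a commentary $m^1$ with which player 1 loses the test game with probability at most $\delta(1/2+2\delta)$ against every strategy of player 2.
\end{lemma}
\begin{proof}
The test game is determined. So it is enough to show that, for every strategy of player 2 and every $\zeta>0$, player 1 has a reply that loses with probability at most $\delta(1/2+\delta+\zeta)$.

Fix a strategy of player 2, and let $\theta$ be the stage of his call. For the purpose of the calculation, omit the final lottery and let the process run on after $\theta$, with player 2 keeping his last stake and using some fixed tables. Let $\bbq_m$ be the distribution of this process when the announcements are drawn by a commentary $m$ of either player. Put $Z=f_\theta(h_\theta)$ if $\theta<\infty$ and $Z=0$ otherwise. Lemmas~\ref{lem-controller} and~\ref{lem-response} give commentaries $m^1,m^2$ such that $\|\bbq_{m^1}-\bbq_{m^2}\|\leq\zeta$ and $\one_B(s)=\one_W(u)$ almost surely under $\bbq_{m^1}$. With $m^1$, player 1 therefore loses with probability
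\[\delta\,\bbe_{\bbq_{m^1}}Z\leq\delta\bigl(\bbe_{\bbq_{m^2}}Z+\zeta\bigr).\]

Under $\bbq_{m^2}$, the announcements and all choices of player 2 depend on the history only through his view. The joint probability of $h_t$ and of these variables, up to any moment between stage $t$ and the draw of $a_{t+1}$, is therefore $w_t(h_t)$ times a factor that depends on $h_t$ only through $v^2(h_t)$. So, given his information at any such moment, the distribution of $h_t$ is proportional to $w_t$ on the histories that match his view.

Let $M_t$ be the conditional expectation of $f_t(h_t)$ given his information after step (3) of stage $t$, with $M_0=1/2$. Divide~\eqref{budget}, taken at his actual view, by the total weight of that view. This shows that the conditional expectation of $M_t$ given his information at stage $t-1$ is at most $M_{t-1}+\eta_{t-1}$. Thus $M_t+\sum_{k\geq t}\eta_k$ is a nonnegative supermartingale with initial value $1/2+\delta$. Since $\theta$ is a stopping time for his information, $\bbe_{\bbq_{m^2}}Z\leq1/2+\delta$.
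\end{proof}

Fix the commentary $m^1$ of Lemma~\ref{lem-upper}. Player 2 can implement a discrete controller $\kappa$ by choosing the tables $k_t=\kappa_t(\cdot,s_{<t})$. If he also keeps the stake $1/2$ and never calls, he wins exactly when $\one_B(s)\neq\one_W(u)$. By the lemma this has probability at most $\delta$. From~\eqref{discrete} we obtain
\begin{equation}\label{got-accurate}
\bbp_{\kappa,m^1}\bigl(\one_B(s)\neq\one_W(u)\bigr)\leq2\delta\quad\text{for every controller }\kappa.
\end{equation}
The next lemma uses the calls.

\begin{lemma}\label{lem-bets}
For every controller $\kappa$, every $T\geq1$ and every function $\varphi(h_T,s_{\leq T})$ with values in $[0,1]$,
\[\bbe_{\kappa,m^1}\varphi\leq\max_m\bbe_{\kappa,m}\varphi+8\delta,\]
where $m$ ranges over the commentaries of player 2.
\end{lemma}
\begin{proof}
By~\eqref{discrete} it is enough to prove the inequality with $6\delta$ for a discrete $\kappa$. Let $V$ be the maximum on the right and put $\psi=(1+\varphi-V)/2$. Then $0\leq\psi\leq1$ and $\max_m\bbe_{\kappa,m}\psi=1/2$.

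Let player 2 use the tables $\kappa_t(\cdot,s_{<t})$, so that $w_t$ depends on $s_{<t}$. For a view $v$ of player 2 of length $t$, let $w_t(v)$ be the total weight of the histories $h\in H_t$ with $h\in v$. For such views define, by backward induction,
\begin{align*}
U_T(v,s_{\leq T})&=\sum_{h\in H_T,\ h\in v}w_T(h)\psi(h,s_{\leq T}),\\
U_t(v,s_{\leq t})&=\sum_{v'}\max_{s_{t+1}}U_{t+1}(v',s_{\leq t+1})\qquad(0\leq t<T),
\end{align*}
where $v'$ runs over the views of length $t+1$ that extend $v$. This is the dynamic program for maximizing $\bbe_{\kappa,m}\psi$ over the commentaries of player 2, so $U_0=1/2$. Also $0\leq U_t(v,s_{\leq t})\leq w_t(v)$.

Define $[0,1]$-valued functions $\hat f_t$ on $H_t$ as follows. Put $\hat f_0=1/2$. For $1\leq t\leq T$ and $v=v^2(h)$ put
\[\hat f_t(h)=\max_{s_t}U_t(v,s_{\leq t})/w_t(v),\]
with $0/0=0$. Finally put $\hat f_{T+1}(h_{T+1})=\psi(h_T,s_{\leq T})$. Each $\hat f_t$ depends on the announcements only through $s_{<t}$. For $1\leq t\leq T+1$ and every view $v$ of length $t-1$,
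\[\sum_{h\in H_t,\ h\in v}w_t(h)\hat f_t(h)=U_{t-1}(v,s_{<t})\leq\sum_{h\in H_{t-1},\ h\in v}w_{t-1}(h)\hat f_{t-1}(h).\]
Hence the stakes $f_t$ obtained by rounding $\hat f_t$ down to multiples of $\eta_t$ satisfy~\eqref{budget}.

Let player 2 use these stakes and call at stage $T+1$. Against $m^1$ he wins with probability at least $\delta(\bbe_{\kappa,m^1}\psi-\delta)$. By Lemma~\ref{lem-upper}, $\bbe_{\kappa,m^1}\psi\leq1/2+3\delta$. That is, $\bbe_{\kappa,m^1}\varphi\leq V+6\delta$.
\end{proof}

\subsection*{End of the proof of Theorem~\ref{thm-main}}
Fix $T$. The probability of $(h_T,s_{\leq T})$ under $\bbp_{\kappa,m}$ is a product $w^\kappa L^m$. Here $w^\kappa$ collects the probabilities of the action pairs and chance moves, and $L^m$ collects those of the announcements. Regard both as vectors indexed by $(h_T,s_{\leq T})$.

By Kuhn's Theorem the vectors $L^m$, for commentaries $m$ of player 2, form a compact convex set, and so do the vectors $w^\kappa$. The vectors $w^\kappa\varphi$ with $0\leq\varphi\leq1$ are the nonnegative vectors that lie below some $w^\kappa$, so they too form a compact convex set. We have
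\[\bbe_{\kappa,m^1}\varphi-\bbe_{\kappa,m}\varphi=\bigl\langle w^\kappa\varphi,\ L^{m^1}-L^m\bigr\rangle.\]
By Lemma~\ref{lem-bets} and the minimax theorem, there is a single commentary $m^{2,T}$ of player 2 for which this difference is at most $8\delta$ for all $\kappa$ and $\varphi$. In other words, for every $\kappa$ the distributions of $(h_T,s_{\leq T})$ under $\bbp_{\kappa,m^1}$ and $\bbp_{\kappa,m^{2,T}}$ are within $8\delta$ of each other. The same then holds at every shorter horizon.

Let $m^2$ be a pointwise limit of a subsequence of $(m^{2,T})_T$. The bound passes to the limit at each finite horizon, so $\|\bbp_{\kappa,m^1}-\bbp_{\kappa,m^2}\|\leq8\delta$ for every $\kappa$. Together with~\eqref{got-accurate}, this verifies Definition~\ref{def-announceable} with $\ep=8\delta$. Since $\delta$ can be arbitrarily small, $W$ is announceable.\qed

\section{Proof of Theorem~\ref{thm-classes}}\label{sec-classes}
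Throughout this section the actions, chance moves and signals are fixed. Case (1) follows from the next two lemmas.

\begin{lemma}\label{lem-algebra}
The announceable sets form a $\sigma$-algebra.
\end{lemma}
\begin{proof}
Only countable unions need an argument. For $n\geq1$ let $m^{1,n},m^{2,n},B_n$ satisfy Definition~\ref{def-announceable} for $W_n$ with error $\ep2^{-n}$. Let player $i$ run all the commentaries $m^{i,n}$ with independent lotteries. He withholds the $n$-th until stage $n$, when he releases its first $n$ announcements together. Only finitely many announcements are released at each stage, so this defines a commentary $m^i$. Let $B$ be the set of sequences whose $n$-th component lies in $B_n$ for some $n$.

Fix a controller. From the standpoint of the $n$-th commentary, the released announcements of the others are further variables as in Lemma~\ref{lem-controller}. Withholding means only that the process disregards some announcements for a while. So under $m^1$ the verdict $B_n$ differs from $W_n$ with probability at most $\ep2^{-n}$, which gives~\eqref{accurate} for $\bigcup_nW_n$. Moreover, replacing $m^{1,n}$ by $m^{2,n}$ moves the distribution by at most $\ep2^{-n}$, whichever player delivers each of the others. Up to a given stage only finitely many commentaries are involved, and replacing them one at a time gives~\eqref{discreet}.
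\end{proof}

\begin{lemma}\label{lem-delta}
A monitored set $D$ that is both $F_\sigma$ and $G_\delta$ is announceable.
\end{lemma}
\begin{proof}
The set $\Omega$ of feasible plays is compact and has probability one under every controller. Write $\Omega\cap D$ and $\Omega\setminus D$ as increasing unions of compact sets $K_n$ and $L_n$, respectively. Let $G_t$ be the graph on the initial segments of length $t$ of feasible plays, in which two segments are adjacent if they give the same view to at least one player. Fix $\ep>0$ and integers $N_n\geq2^n/\ep$.

For each $n$ and all large $t$, no path in $G_t$ with at most $N_n$ edges joins a segment of a play in $K_n$ to a segment of a play in $L_n$. Indeed, otherwise compactness yields a finite chain of feasible plays from $K_n$ to $L_n$ in which consecutive plays give the same infinite view to one of the players. This is impossible because $D$ is monitored. Choose such stages $t_1<t_2<\cdots$.

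For a vertex $h$ of $G_{t_n}$, let $d(h)\leq\infty$ be its distance from the segments of plays in $K_n$. Let $d^i(h)$ be the minimum of $d$ over the vertices that give player $i$ the same view as $h$. Then $d^i$ is a function of his view, and $d(h)-1\leq d^i(h)\leq d(h)$. After stage $t_n$ let player $i$ announce $1$ with probability $\min(d^i,N_n)/N_n$, and $0$ otherwise. At all other stages he announces $0$.

The two probabilities differ by at most $1/N_n$, so Lemma~\ref{lem-coupling} gives~\eqref{discreet}. The announcement at stage $t_n$ is surely $0$ on $K_n$ and surely $1$ on $L_n$. So~\eqref{accurate} holds with no error if $B$ is the set of sequences that are eventually $0$.
\end{proof}

\subsection*{Proof of case (2)}
Let $\bar g_t$ and $\bar g^i_t$ be the averages of the payoffs and of player $i$'s estimates over the first $t$ stages. Under every controller and commentary, the differences $g^i_t-g_t$ are bounded martingale differences. Hence $\bar g^i_t-\bar g_t\to0$ almost surely, and $\bbe\|\bar g^1_t-\bar g^2_t\|_1\leq c/\sqrt t$ for a constant $c$ that depends only on $\ell$ and on the bound for the estimates.

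For $n\geq n_0$, let player $i$ announce $\bar g^i_t$ after stage $t=n^6$, with each coordinate rounded independently to one of the neighboring multiples of $1/n$ so as to preserve its mean. At other stages he makes a fixed announcement. The distributions of the roundings of two vectors $z,z'$ are within $n\|z-z'\|_1$ of each other. By Lemma~\ref{lem-coupling}, the distance in~\eqref{discreet} is at most $\sum_{n\geq n_0}c/n^2$, which is less than $\ep$ for large $n_0$.

Since $(n+1)^6/n^6\to1$, the announced vectors almost surely have the same set of limit points as $(\bar g_t)$. The set of limit points is a Borel function of a bounded sequence. So~\eqref{accurate} holds with no error if $B$ consists of the sequences whose set of limit points lies in the given family.\qed

\section{The role of timing and of two outcomes}\label{sec-role}
In the bell game the winner is common knowledge at infinity, since $W$ is a union of cells of each player's limiting information partition. By Theorem~\ref{thm-main}, it nevertheless cannot be announced. The obstacle is timing. To report that the bell keeps ringing, player 1 must sometimes react to a ring, and after a long enough silence the time of his reaction shows which rings he hears. Imprecise counting alone is harmless, as the next example shows. Its commentary is the subsampling device of~\cite[Observation 8]{cohen}.

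\begin{example}\label{exm-errors}
Suppose that at each stage the signal of each player includes a bit, and that along every feasible play the two sequences of bits differ in at most $k\geq1$ places. Player 1 wins if his sequence has finitely many ones. Let each player announce every $1$ that he receives with probability $\ep/k$, and otherwise stay silent. Lemma~\ref{lem-coupling} gives~\eqref{discreet}. By the conditional Borel--Cantelli lemma, almost surely infinitely many ones are announced if and only if infinitely many are received. So every such game is determined, however the players influence the bits and the discrepancies.
\end{example}

It is also essential that the game has only two outcomes. Shmaya~\cite[Section 6]{shmaya} observed that monitoring a general payoff does not ensure determinacy, and the duel of Lemma~\ref{lem-learn} shows that even public signals do not help. Let $D$ be a fair coin that neither player sees, and declare a draw, worth $1/2$, if the game never ends. The three possible outcomes are then determined by public signals. By firing late, player 1 gets almost $3/4$ against any given strategy. But if he ever fires with total probability $q$, player 2 can hold him to nearly $\min(1-q/2,\ 1/2+q/4)\leq2/3$, by firing late or never.

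\section{Open questions}\label{sec-open}
Theorem~\ref{thm-main} shows that a failure of announceability is always witnessed by an undetermined extension. It would be useful to have a witness inside the information structure itself.

\begin{question*}
In games without chance moves, is there a simple list of patterns, such as the one in the bell game, one of which occurs whenever a monitored Borel set is not announceable?
\end{question*}

For fixed $d$, the signals and the winning set of the bell game can be generated by a finite automaton. So the distinction between monitored and announceable sets already arises for finite-state games.

\begin{question*}
For which classes of finite-state games with signals and parity winning conditions is announceability decidable?
\end{question*}

\appendix
\section{Martin's Theorem with chance moves}
Consider a game in which the two players and Chance move in a fixed order, each move is taken from a finite set, and all moves are observed immediately. Chance follows a given distribution that depends on the past. The following result is due to Martin~\cite{martin-98}, with chance moves treated by Maitra and Sudderth~\cite{maitra-sudderth}; for the approximation by compact sets see also~\cite{mps}. It is stated in this form, up to the insertion of dummy moves, in~\cite[Proposition A.1]{shmaya}.

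\begin{proposition}\label{pro-martin}
Such a game has a value $\val(V)$ for every Borel winning set $V$. Moreover, $\val(V)$ is the supremum of $\val(K)$ over the compact sets $K\subseteq V$.
\end{proposition}

\end{document}
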